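\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bB}{\mathbf B}
\newcommand{\bN}{\mathbf N}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[A short proof of the integrality of mirror maps]
{A short proof of the integrality of the Taylor coefficients of
mirror maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Krattenthaler
and Rivoal on the integrality of hypergeometric mirror maps, and of
their refinement concerning roots of these maps. One identity and one
induction show that the $p$-integrality of $\exp(G(z)/F(z))$ is
equivalent to a condition on the individual terms of $G(z)$. This
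replaces Dwork's theory of formal congruences. The condition is then
checked by counting prime factors, in the same way for every prime.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Mirror maps}
Let $H_n:=\sum_{i=1}^n1/i$, with $H_0=0$. For $N\ge2$, consider
$$
F(z)=\sum_{m\ge0}\frac{(Nm)!}{m!^N}\,z^m,\qquad
G(z)=\sum_{m\ge1}\frac{(Nm)!}{m!^N}\,N(H_{Nm}-H_m)\,z^m.
$$
The series $q(z)=z\exp(G(z)/F(z))$ is an example of a \emph{canonical
coordinate}, and its compositional inverse is an example of a
\emph{mirror map}. The case $N=5$ belongs to the quintic threefold.
In spite of the harmonic numbers and the exponential, $q(z)$ has
integer coefficients, and hence so has its inverse. Lian and Yau
\cite{LY} proved this for prime $N$, Zudilin \cite{Zu} for prime
powers, and Krattenthaler and Rivoal \cite{KR} for all $N$, as a
consequence of two more general theorems. The aim of this article is
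to prove both theorems by a much shorter route.

\subsection{Zudilin's conjecture}
Let $\mu$ and $\varphi$ be the functions of M\"obius and Euler. For a
positive integer $N$ and a vector $\bN=(N_1,\dots,N_k)$ of positive
integers, put
\begin{equation}\label{eq:B}
\bB_N(m):=\frac1{m!^{\varphi(N)}}\prod_{d\mid N}(Nm/d)!^{\mu(d)},
\qquad
\bB_{\bN}(m):=\prod_{\nu=1}^k\bB_{N_\nu}(m).
\end{equation}
For instance, $\bB_1(m)=1$ and $\bB_6(m)=(6m)!/\big((3m)!\,(2m)!\,m!\big)$.
These are the factorial ratios of \cite{KR}: the parameters $\alpha_j$
there are the numbers $N/d$ with $\mu(d)=1$, and the $\beta_j$ are
those with $\mu(d)=-1$, followed by $\varphi(N)$ ones. As
$\sum_{d\mid N}\mu(d)N/d=\varphi(N)$, collecting equal factorials gives
\begin{equation}\label{eq:balance}
\bB_{\bN}(m)=\prod_e(em)!^{c_e},\qquad c_e\in\Z,\qquad\sum_e ec_e=0,
\end{equation}
where $e$ runs from $1$ to $\max_\nu N_\nu$. For an integer $L\ge1$,
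define
$$
\mathbf F_{\bN}(z):=\sum_{m\ge0}\bB_{\bN}(m)z^m,\qquad
\mathbf G_{L,\bN}(z):=\sum_{m\ge1}\bB_{\bN}(m)H_{Lm}z^m,
$$
and $\mathbf q_{L,\bN}(z):=\exp\big(\mathbf G_{L,\bN}(z)/\mathbf F_{\bN}(z)\big)$.

\begin{theo}[{\cite[Theorem~1]{KR}}]\label{thm:1}
If $1\le L\le\max_\nu N_\nu$, then $\mathbf q_{L,\bN}(z)\in\Z[[z]]$.
\end{theo}

The canonical coordinate attached to $\mathbf F_{\bN}(z)$ is
$z\prod_e\mathbf q_{e,\bN}(z)^{ec_e}$. By Theorem~\ref{thm:1} it lies in
$z\Z[[z]]$, which is what Zudilin had conjectured in \cite{Zu}.

\subsection{Roots of mirror maps}
Put
$$
B_{\bN}(m):=\prod_{\nu=1}^k\frac{(N_\nu m)!}{m!^{N_\nu}},\qquad
M_{\bN}:=N_1!\cdots N_k!,
$$
and define $q_{L,\bN}(z)$ like $\mathbf q_{L,\bN}(z)$, with $B_{\bN}$
in place of $\bB_{\bN}$. Let $\Theta_L$ be the denominator of $H_L$ in
lowest terms.

\begin{theo}[{\cite[Theorem~2]{KR}}]\label{thm:2}
If $1\le L\le\max_\nu N_\nu$, then
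$q_{L,\bN}(z)^{\Theta_L/M_{\bN}}\in\Z[[z]]$.
\end{theo}

\subsection{Method of proof}
By the lemma of Dieudonn\'e and Dwork, one has to show, for $u=G/F$ and
each prime $p$, that $u(z)-u(z^p)/p$ has coefficients in $\Z_p$. In
\cite{KR} this series is multiplied by $F(z)F(z^p)$. Each coefficient
becomes a convolution, which is cut into blocks of length $p^s$ by a
rearrangement lemma of Dwork. The blocks are then estimated, for all
$s$, by his formal congruences theorem \cite[Theorem~1.1]{Dw2} and by
matching bounds for harmonic numbers.

We multiply by $F(z)$ only, and keep the coefficients $u_j$ of $u(z)$
as unknowns. They enter the resulting identity \eqref{eq:key} only
through the products $ju_j$, and these are $p$-integral by the
induction hypothesis. What remains is one explicit term for each
coefficient. No formal congruences, rearrangement lemma, $p$-adic gamma
function or differential equation are needed.

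A second simplification concerns Theorem~\ref{thm:2}. The long case
analysis of \cite[Sec.~9]{KR} is replaced by a reduction to $N=L$,
after which the required divisibility can be read off from a
factorisation (Section~\ref{sec:U}).

\subsection{Related work}
Delaygue \cite{De1,De2} and Delaygue, Rivoal and Roques \cite{DRR}
obtained integrality criteria for wider classes of hypergeometric
series by generalising the formal congruences theorem. Further results
on roots are in \cite{KR2,De3}. We do not reprove these extensions.
For Greene--Plesser mirrors there is also an approach through
homological mirror symmetry \cite{GHHPS}.

The closest antecedent of our argument is due to Beukers and Vlasenko
\cite[Theorem~1.4]{BV}; see also \cite{VM}. Assuming that a
differential equation has a suitable $p$-adic Frobenius structure, they
show recursively that $zu'(z)$ is $p$-integral, and deduce the
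Dieudonn\'e--Dwork congruence from this. The idea of passing through
$zu'(z)$ is therefore theirs, and our induction may be viewed as a
coefficientwise form of it. They construct the Frobenius structure by
means of Dwork crystals, for particular families and away from small
primes, and their theorem concerns the canonical coordinate itself.
Theorems~\ref{thm:1} and~\ref{thm:2} require all primes, the individual
factors $\mathbf q_{L,\bN}$, and roots. Here the Frobenius structure is
replaced by the quotients $A(m)/A(\fl{m/p})$ of the coefficients of
$F(z)$. Pineda Montoya \cite{PM} has recently built a Frobenius-type
operator from such quotients to prove supercongruences, taking the
integrality of canonical coordinates from \cite{De2} as an input.

Most of the arithmetic ingredients are known, although we prove all of
them. Congruence \eqref{eq:R} goes back to Dwork \cite{Dw1}. Our
verification of it uses the same splitting as \cite[Sec.~7]{KR}, and
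Zudilin's product formula \cite[Lemma~4]{Zu}. Lemma~\ref{lem:B} is the
estimate behind \cite[Lemma~1]{KR}, with a shorter proof based on the
same step function of Landau. Formula \eqref{eq:U} appears in the proof
of \cite[Lemma~4]{KR}. The contributions of this article are
Proposition~\ref{prop}, with its proof, and the treatment of roots by
Lemma~\ref{lem:U}.

\subsection{Structure of the paper}
Sections~\ref{sec:thm1} and~\ref{sec:thm2} deduce the theorems from
Proposition~\ref{prop} and Lemmas~\ref{lem:R}--\ref{lem:U}. These four
statements are proved in Sections~\ref{sec:prop}--\ref{sec:U}.

A rational number lying in every $\Z_p$ is an integer. We may therefore
fix an arbitrary prime $p$, with valuation $v_p$, and prove the
theorems with $\Z_p$ in place of $\Z$.

\section{Proof of Theorem~\ref{thm:1}}\label{sec:thm1}

Both theorems rest on the following criterion.

\begin{prop}\label{prop}
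Let $A:\Z_{\ge0}\to\Z_p\setminus\{0\}$ with $A(0)=1$, and suppose that
the quotients $R(m):=A(m)/A(\fl{m/p})$ satisfy
\begin{equation}\label{eq:R}
R(m+pj)-R(m)\in pj\,\Z_p\qquad(m\ge0,\ j\ge1).
\end{equation}
Let $h:\Z_{\ge0}\to\Q_p$ with $h(0)=0$, and put
$$
F(z)=\sum_{m\ge0}A(m)z^m,\qquad G(z)=\sum_{m\ge0}A(m)h(m)z^m.
$$
Then $\exp(G(z)/F(z))\in\Z_p[[z]]$ if and only if
$$
\delta(m):=A(m)\Big(h(m)-\frac1p\,h(\fl{m/p})\Big)\in\Z_p
\qquad\text{for all }m\ge1.
$$
\end{prop}

To apply it, we need two properties of the factorial ratios
\eqref{eq:B}.

\begin{lem}\label{lem:R}
For every $\bN$, the sequence $A=\bB_{\bN}$ satisfies \eqref{eq:R}.
\end{lem}

\begin{lem}\label{lem:B}
For $N\ge1$ and $m\ge0$ we have $\bB_N(m)\in\Z_p$. If $1\le L\le N$ and
$i$ is an integer with $Lp\fl{m/p}<i\le Lm$, then also
$\bB_N(m)/i\in\Z_p$.
\end{lem}

By these lemmas, Proposition~\ref{prop} applies to $A=\bB_{\bN}$ and
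$h(m)=H_{Lm}$. With $n=\fl{m/p}$, we have
\begin{equation}\label{eq:H}
H_{Lm}-\frac1p\,H_{Ln}
=\sum_{\substack{1\le i\le Lpn\\ p\nmid i}}\frac1i
+\sum_{Lpn<i\le Lm}\frac1i .
\end{equation}
The first sum lies in $\Z_p$. Choose $\nu$ with $L\le N_\nu$. By
Lemma~\ref{lem:B}, multiplication by the factor $\bB_{N_\nu}(m)$ of
$A(m)$ takes every term of the second sum into $\Z_p$, and the other
factors of $A(m)$ lie in $\Z_p$. Hence $\delta(m)\in\Z_p$ for all
$m\ge1$, and Theorem~\ref{thm:1} follows.\qed

\begin{Remark}
Since Proposition~\ref{prop} is an equivalence, the choice
$h(m)=H_{Lm}/V$ also describes the largest integer $V$ for which
$\mathbf q_{L,\bN}(z)^{1/V}\in\Z[[z]]$. For every prime $p$,
$$
v_p(V)=\min_{m\ge1}\,
v_p\Big(\bB_{\bN}(m)\big(H_{Lm}-\tfrac1pH_{L\fl{m/p}}\big)\Big).
$$
\end{Remark}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:thm2}

For $m,N\ge1$, a telescoping product shows that
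\begin{equation}\label{eq:U}
U_N(m):=\frac{(Nm)!}{m!^N\,N!}=\prod_{r=1}^N\binom{rm-1}{m-1}\in\Z.
\end{equation}
These integers have the same divisibility property as $\bB_N(m)$,
provided that $m\ne1$.

\begin{lem}\label{lem:U}
If $m\ge2$, $1\le L\le N$, and $i$ is an integer with
$Lp\fl{m/p}<i\le Lm$, then $U_N(m)/i\in\Z_p$.
\end{lem}

M\"obius inversion of \eqref{eq:B} gives
$(Nm)!/m!^N=\prod_{d\mid N}\bB_d(m)$. Thus $B_{\bN}=\bB_{\bN'}$, where
$\bN'$ lists the divisors of $N_1,\dots,N_k$ in turn. By
Lemma~\ref{lem:R}, Proposition~\ref{prop} applies to $A=B_{\bN}$ and
$h(m)=\Theta_LH_{Lm}/M_{\bN}$. In this case
$$
\delta(m)=\Theta_L\,U_{N_1}(m)\cdots U_{N_k}(m)
\Big(H_{Lm}-\frac1p\,H_{L\fl{m/p}}\Big).
$$
For $m=1$ this is the integer $\Theta_LH_L$. For $m\ge2$ it lies in
$\Z_p$, by \eqref{eq:H} and Lemma~\ref{lem:U} with $N=\max_\nu N_\nu$.
Theorem~\ref{thm:2} follows.\qed

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

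We begin with a classical lemma, whose standard proof we include for
completeness.

\begin{lem}[\sc Dieudonn\'e, Dwork]\label{lem:DD}
Let $u(z)=\sum_{j\ge1}u_jz^j\in z\Q_p[[z]]$, and write
$$
w(z):=u(z)-\frac1p\,u(z^p)=\sum_{j\ge1}w_jz^j.
$$
Then $\exp u(z)\in\Z_p[[z]]$ if and only if $w(z)\in\Z_p[[z]]$.
\end{lem}

\begin{proof}
Define $b_1,b_2,\ldots\in\Q_p$ recursively by
$u_m=\sum_{d\mid m}(d/m)b_d$, so that
$\exp u(z)=\prod_{d\ge1}(1-z^d)^{-b_d}$. This product lies in
$\Z_p[[z]]$ if and only if all $b_d$ lie in $\Z_p$. Indeed,
$(1-z^d)^{b}\in\Z_p[[z]]$ for $b\in\Z_p$, and removing the first $d-1$
factors leaves $1+b_dz^d+\cdots$. On the other hand,
$w_m=\sum_{d\mid m,\ p\nmid(m/d)}(d/m)b_d$ is $b_m$ plus a
$\Z_p$-linear combination of $b_1,\dots,b_{m-1}$. So all $b_d$ lie in
$\Z_p$ if and only if all $w_m$ do.
\end{proof}

Now take $u=G/F$. Let $m\ge1$ and $n=\fl{m/p}$. The coefficient of
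$z^m$ in the equation $F(z)w(z)=G(z)-F(z)u(z^p)/p$ gives
$$
\sum_{j=1}^m w_jA(m-j)
=A(m)h(m)-\frac1p\sum_{j=1}^n u_j\,A(n-j)\,R(m-pj),
$$
because $A(m-pj)=A(n-j)R(m-pj)$. The coefficient of $z^n$ in
$G(z)=F(z)u(z)$, multiplied by $R(m)/p$, gives
$$
\frac1p\,A(m)h(n)=\frac1p\sum_{j=1}^n u_j\,A(n-j)\,R(m).
$$
Combining the two equations, we obtain
\begin{equation}\label{eq:key}
w_m+\sum_{j=1}^{m-1}w_jA(m-j)
=\delta(m)+\sum_{j=1}^n ju_j\cdot A(n-j)\cdot\frac{R(m)-R(m-pj)}{pj}.
\end{equation}

Suppose that $w_1,\dots,w_{m-1}\in\Z_p$. We have
$ju_j=jw_j+(j/p)u_{j/p}$, the last term being absent if $p\nmid j$.
Hence $ju_j\in\Z_p$ for all $j<m$, and in particular for $j\le n$.
The fractions in \eqref{eq:key} lie in $\Z_p$ by \eqref{eq:R}. Thus
both sums in \eqref{eq:key} lie in $\Z_p$, and
$$
w_m-\delta(m)\in\Z_p.
$$
By induction on $m$, all $w_m$ lie in $\Z_p$ if and only if all
$\delta(m)$ do. Lemma~\ref{lem:DD} now gives the proposition.\qed

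\section{Proof of Lemma~\ref{lem:R}}\label{sec:R}

Write $m=pn+a$ with $0\le a<p$. Then
\begin{equation}\label{eq:split}
R(m)=\frac{A(pn)}{A(n)}\prod_{b=1}^a\frac{A(pn+b)}{A(pn+b-1)}.
\end{equation}
It is enough to show that each factor lies in $\Z_p$, and is unchanged
modulo $pj\Z_p$ when $n$ is replaced by $n+j$.

\subsection{The first factor}
Let $W(n):=(pn)!/(p^n\,n!)$. This is the product of the integers in
$[1,pn]$ prime to $p$, so it is a unit of $\Z_p$. Moreover,
$$
W(n+j)=W(j)\prod_{\substack{1\le i\le pn\\ p\nmid i}}(pj+i)
\equiv W(j)W(n)\pmod{pj},
$$
and therefore $W(en+ej)\equiv W(j)^eW(en)\pmod{pj}$. By
\eqref{eq:balance}, the powers of $p$ cancel in $A(pn)/A(n)$, which
thus equals $\prod_eW(en)^{c_e}$. Modulo $pj\Z_p$, replacing $n$ by
$n+j$ multiplies this unit by $W(j)^{\sum_eec_e}=1$.

\subsection{The remaining factors}
By inclusion--exclusion,
$$
\prod_{\substack{1\le i\le Nt\\ \gcd(i,N)=1}}i
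=\prod_{d\mid N}\big(d^{Nt/d}\,(Nt/d)!\big)^{\mu(d)}
=D_N^{-t}\;t!^{\varphi(N)}\,\bB_N(t)\qquad(t\ge0),
$$
where $D_N:=\prod_{d\mid N}d^{-\mu(d)N/d}$. The number $D_N$ is an
integer, because a prime $p'\mid N$ occurs in it with exponent
$-\sum_{p'\mid d\mid N}\mu(d)N/d=\varphi(N)/(p'-1)>0$. For $t\ge1$ we
obtain
$$
\frac{\bB_N(t)}{\bB_N(t-1)}
=\frac{D_N}{t^{\varphi(N)}}
\prod_{\substack{0\le r<N\\ \gcd(r,N)=1}}(Nt-r).
$$
So $A(t)/A(t-1)$ is a fixed polynomial in $1/t$ with integer
coefficients. In \eqref{eq:split} it is evaluated at $t=pn+b$, a unit
of $\Z_p$. Its value therefore lies in $\Z_p$, and is unchanged modulo
$pj\Z_p$ when $t$ is replaced by $t+pj$.\qed

\section{Proof of Lemma~\ref{lem:B}}\label{sec:B}

Legendre's formula gives $v_p(\bB_N(m))=\sum_{\ell\ge1}\Delta(m/p^\ell)$,
where
$$
\Delta(x):=\sum_{d\mid N}\mu(d)\fl{Nx/d}-\varphi(N)\fl x .
$$
By inclusion--exclusion, $\Delta(x)$ counts the integers prime to $N$
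in the interval $(N\fl x,Nx]$. Hence $\Delta(x)\ge0$, which proves the
first assertion. Furthermore, $\Delta(x)\ge1$ whenever
$x-\fl x\ge1/N$, since $N\fl x+1$ is then counted.

Now let $1\le\ell\le v_p(i)$ and $x=m/p^\ell$. As $p^\ell\fl x$ is a
multiple of $p$ not exceeding $m$, it is at most $p\fl{m/p}$. The
hypothesis on $i$ therefore implies
$$
L\fl x<i/p^\ell\le Lx.
$$
The middle term is an integer, so $x-\fl x\ge1/L\ge1/N$ and
$\Delta(x)\ge1$. Summing over $\ell$, we get
$v_p(\bB_N(m))\ge v_p(i)$.\qed

\section{Proof of Lemma~\ref{lem:U}}\label{sec:U}

By \eqref{eq:U}, $U_L(m)$ divides $U_N(m)$, so we may assume that
$N=L$. Let $n=\fl{m/p}$, and note that $m!/(pn)!$ is a unit of $\Z_p$.

If $n\ge1$, then
$$
U_L(m)=U_L(pn)\cdot\Big(\frac{(pn)!}{m!}\Big)^{L}
\cdot(Lpn+1)(Lpn+2)\cdots(Lm).
$$
Here $U_L(pn)$ is an integer, and $i$ is one of the numbers
$Lpn+1,\dots,Lm$.

If $n=0$, then
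$$
U_L(m)=m!^{-L}\cdot(L+1)(L+2)\cdots(Lm).
$$
If $i>L$, then $i$ is one of the numbers $L+1,\dots,Lm$. If $i\le L$,
then $i$ divides one of them, because they are $L(m-1)\ge L$
consecutive integers. In every case $U_L(m)/i\in\Z_p$.\qed

\end{document}
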